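\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\leqp}{\leq_p}
\newcommand{\At}{\mathit{At}}
\newcommand{\ult}{\mathit{ult}}
\newcommand{\Sum}{\mathrm{Sum}}
\newcommand{\tr}{\mathbf{t}}
\newcommand{\fa}{\mathbf{f}}
\newcommand{\PT}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\Cert}{\mathrm{Cert}}

\title{The Complexity of Well-founded and Stable Semantics of Logic Programs with Aggregates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
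\maketitle

\begin{abstract}
Pelov, Denecker and Bruynooghe proved that aggregates do not raise the complexity of the Kripke-Kleene, well-founded and stable semantics if their three-valued approximations are computable in polynomial time. We study what happens without this hypothesis. For arbitrary aggregates, we show that it is necessary for the first two semantics, and we give the exact condition for the third. We then classify the most precise approximations of all aggregates that test a fixed number of sums by a formula of linear arithmetic. The result is a trichotomy with a decidable criterion. In the hardest case the three semantics are complete for $\coNP$, $\Delta_2^p$ and $\Sigma_2^p$ respectively, the second under randomized reductions. The same argument shows that the ultimate well-founded semantics of programs without aggregates is $\Delta_2^p$-complete under randomized reductions, where the known lower bound was $\coNP$. We also prove that no black-box reduction can dispense with the randomization.
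\end{abstract}

\section{Introduction}

This paper determines the cost of recursion over aggregates in the framework of Pelov, Denecker and Bruynooghe (2007). In that framework every aggregate is extended to three-valued sets. The extension yields a three-valued consequence operator, and the operator yields a Kripke-Kleene model, a well-founded model and a set of stable models. Each aggregate has a most precise extension, called $\ult$. More precise still is the \emph{ultimate} semantics of Denecker, Marek and Truszczy\'nski (2004), which approximates the two-valued consequence operator as a whole.

Theorem 7.4 of Pelov et al.\ (2007) states that if the three-valued aggregates are computable in polynomial time, then on finite structures the first two semantics are in $\PT$ and the existence of a stable model is in $\NP$. It does not say which aggregates meet the hypothesis, or what the complexity is when it fails. Later work answered this for stable models and particular aggregates. For the ultimate well-founded semantics, even without aggregates, the best bounds we know of are $\coNP$-hardness and membership in $\Delta_2^p$.

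We first turn the theorem into an equivalence, for arbitrary aggregates (Theorem~\ref{thm:iff}). Our main result, Theorem~\ref{thm:main}, then gives the complexity of all three $\ult$-semantics for every \emph{linear} aggregate. This class contains conditions such as:
\begin{itemize}
\item a total lies between two bounds, or differs from a given value;
\item a pair of totals is lexicographically above a given pair;
\item a total exceeds a bound whenever a second total is even.
\end{itemize}
The complexity depends only on whether the condition has isolated true points, or isolated false points, on long arithmetic progressions.

The proof has two main parts. One is a polynomial algorithm for any fixed number of sums, based on an exchange argument. The other is the observation that the well-founded construction can compute the solution of a subset sum instance whenever that solution is unique. This makes the well-founded semantics harder than the Kripke-Kleene semantics, unless the polynomial hierarchy collapses, and it shows that the bound $\Delta_2^p$ for the ultimate semantics is tight (Theorem~\ref{thm:ultimate}). Both $\Delta_2^p$-hardness results use randomized reductions. We do not obtain deterministic ones, and Proposition~\ref{prop:blackbox} shows that black-box methods cannot.

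\section{Fixpoints of Approximating Operators}

We recall the finite case of the theory of Denecker et al.\ (2004). Let $\At$ be a finite set of atoms and $O$ an operator on its subsets. A \emph{pair} is a tuple $(X,Y)$ with $X\subseteq Y\subseteq\At$. The atoms in $X$ are true, those outside $Y$ are false, and the rest are undefined. We write $[X,Y]=\{Z\mid X\subseteq Z\subseteq Y\}$, and $(X,Y)\leqp(X',Y')$ if $X\subseteq X'$ and $Y'\subseteq Y$.

An \emph{approximating operator} of $O$ is a $\leqp$-monotone operator $A=(A^1,A^2)$ on pairs with $A(Z,Z)=(O(Z),O(Z))$. Hence $A^1(X,Y)\subseteq O(Z)\subseteq A^2(X,Y)$ for $Z\in[X,Y]$. The \emph{ultimate} approximating operator is
\[ U_O(X,Y)=\Bigl(\bigcap_{Z\in[X,Y]}O(Z),\ \bigcup_{Z\in[X,Y]}O(Z)\Bigr). \]

The \emph{Kripke-Kleene model} of $A$ is the limit of iterating $A$ from $(\emptyset,\At)$. Let $Y^\downarrow$ be the least $X\subseteq Y$ with $A^1(X,Y)\subseteq X$, and let $X^\uparrow$ be the least $Y\supseteq X$ with $A^2(X,Y)\subseteq Y$. The \emph{stages} of $A$ are
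\[ (I_0,J_0)=(\emptyset,\At),\qquad (I_{k+1},J_{k+1})=(J_k^\downarrow,I_k^\uparrow). \]
They are well defined and form a $\leqp$-increasing sequence of pairs. The set $J_k^\downarrow$ is reached by iterating $A^1(\cdot,J_k)$ from $\emptyset$, and $I_k^\uparrow$ by iterating $A^2(I_k,\cdot)$ from $I_k$. The limit $(I,J)$ of the stages is the \emph{well-founded model}. It is a fixpoint of $A$, with $I=J^\downarrow$ and $J=I^\uparrow$. A \emph{stable model} is a set $M$ with $O(M)=M=M^\downarrow$.

We need two lemmas. The first is a form of the unfounded set principle of Van Gelder, Ross and Schlipf (1991).

\begin{lemma}\label{lem:unfounded}
Let $(I,J)$ be the well-founded model. If $V\cap A^2(I\setminus V,J\setminus V)=\emptyset$, then $V\cap J=\emptyset$.
\end{lemma}
\begin{proof}
The set $A^1(I\setminus V,J)$ is contained in $A^1(I,J)=I$ and in $A^2(I\setminus V,J\setminus V)$, hence in $I\setminus V$. As $I=J^\downarrow$, we get $I=I\setminus V$. Now $A^2(I,J\setminus V)$ is contained in $A^2(I,J)=J$ and misses $V$. As $J=I^\uparrow$, we get $J\subseteq J\setminus V$.
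\end{proof}

Call $(X,Y)$ \emph{saturated} if $A^1(X,Y)\subseteq X$ and there is a chain $X=Y_0\subseteq\dots\subseteq Y_s=Y$ with $Y_{i+1}\subseteq Y_i\cup A^2(X,Y_i)$. The well-founded model is saturated.

\begin{lemma}\label{lem:sat}
Let $(X,Y)$ be saturated and let $\emptyset=X_0\subseteq\dots\subseteq X_e=X$.
\begin{enumerate}
\item If $(I_k,J_k)\leqp(X,Y)$ and $X_{i+1}\subseteq O(I_k\cup X_i)$ for all $i<e$, then $(I_{k+1},J_{k+1})\leqp(X,Y)$.
\item If $X_{i+1}\subseteq A^1(X_i,Y)$ for all $i<e$, then the well-founded model is $\leqp(X,Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) From $A^1(X,J_k)\subseteq A^1(X,Y)\subseteq X$ we get $I_{k+1}\subseteq X$. Recall that $A^2(I_k,J_{k+1})\subseteq J_{k+1}$. If $X_i\subseteq J_{k+1}$, then $I_k\cup X_i\in[I_k,J_{k+1}]$, so $X_{i+1}\subseteq J_{k+1}$. Thus $Y_0=X\subseteq J_{k+1}$. If $Y_i\subseteq J_{k+1}$, then $(I_k,J_{k+1})\leqp(X,Y_i)$, so $Y_{i+1}\subseteq J_{k+1}$. Thus $Y\subseteq J_{k+1}$.

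(2) Use induction on $k$ and part (1), noting that $I_k\cup X_i\in[X_i,Y]$.
\end{proof}

\section{Aggregates}

\subsection{Three-valued Aggregates}

An \emph{aggregate} is a relation $R(S,d)$ between sets $S$ and values $d$. A \emph{three-valued aggregate} assigns $\tr$, $\fa$ or ``undefined'' to each three-valued set $\tilde S=(S_1,S_2)$, $S_1\subseteq S_2$, and each $d$. It must agree with $R$ when $S_1=S_2$, and a value $\tr$ or $\fa$ must persist when $\tilde S$ becomes more precise. The most precise choice is $\ult(R)$. It is $\tr$ if $R(S,d)$ holds for all $S\in[S_1,S_2]$, and $\fa$ if it holds for none.

\subsection{Linear Aggregates}

Let $K$ be $\mathbb Z$ or $\mathbb Q$. A subset of $K^n$ is \emph{semilinear} if it is a Boolean combination of affine inequalities with integer coefficients and, for $K=\mathbb Z$, congruences. These are the sets definable in $(K,+,<,0,1)$.

\begin{definition}
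A \emph{linear aggregate} $R$ is given by a semilinear set $W\subseteq K^k$ of \emph{weights}, containing $0$ and closed under addition, and a semilinear set $T\subseteq W\times K^l$. For a finite set $S$ of tuples $(w,i)$ with $w\in W$, and for $d\in K^l$,
\[ R(S,d)\iff \Bigl(\sum_{(w,i)\in S}w,\ d\Bigr)\in T. \]
\end{definition}

The index $i$ allows a weight to occur several times. The negation of a linear aggregate is again linear.

\begin{definition}
A \emph{spike of width $N\geq1$} of $R$ is a triple $(b,v,d)$ with $b,v\in W$ such that, for $t\in\{0,\dots,2N\}$,
\[ (b+tv,d)\in T\iff t=N. \]
A \emph{hole} of $R$ is a spike of its negation. We say that $R$ \emph{has spikes} (\emph{has holes}) if it has them of every width.
\end{definition}

\begin{example}
The aggregate $\Sum_\geq$ has neither spikes nor holes. $\Sum_=$ has spikes but no holes, and $\Sum_{\neq}$ has holes but no spikes.

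For two sums $s_1,s_2$, the condition $s_1\geq d_1\land s_2\geq d_2$ has neither if $W=\mathbb N^2$. If $W=\mathbb Z^2$ it has spikes, in the direction $v=(1,-1)$. The condition ``$s_1\geq d$ if $s_2$ is even, and $s_1\leq d$ otherwise'' is neither monotone nor convex. Yet it has no spike or hole of width $2$, since its truth value at $z$ recurs at $z+2v$ or at $z-2v$.
\end{example}

For the rest of this section, $\ell_1,\dots,\ell_m$ ($m\geq1$) are the affine forms in the inequalities defining $W$ and $T$, and $q$ is a common multiple of the moduli. For fixed $d$, the \emph{type} of a point $z\in K^k$ consists of the signs of the $\ell_j(z,d)$ and the residue of $z$ modulo $q$. If $K=\mathbb Q$, we put $q=1$ and ignore all conditions on residues. The type determines whether $z\in W$ and whether $(z,d)\in T$.

\subsection{Constructing Spikes}

\begin{proposition}\label{prop:spikes}
If $R$ has spikes, then a spike of width $N$ can be computed in time polynomial in $\log N$. Whether $R$ has spikes is decidable from formulas for $W$ and $T$.
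\end{proposition}
\begin{proof}
Put $\alpha_j=\ell_j(z,d)$ and $\beta_j=\ell_j(z+v,d)-\alpha_j$. Consider the following constraints on $z,v,d$:
\begin{itemize}
\item[(a)] $(z,d)\in T$, $(z\pm v,d)\notin T$, $v\in W$, $z-v\in W$, and $v\equiv0\pmod q$;
\item[(b$_N$)] for each $j$, either $\beta_j=0$, or $|\alpha_j|<|\beta_j|$, or $|\alpha_j|>N|\beta_j|$.
\end{itemize}
Constraint (b$_N$) says that no nonconstant function $t\mapsto\alpha_j+t\beta_j$ has a real root with $1\leq|t|\leq N$. For a solution, the points $z+v,\dots,z+Nv$ therefore have a common type, and so do $z-v,\dots,z-Nv$. Hence $(z-Nv,v,d)$ is a spike of width $N$.

Conversely, let $(b,v_0,d)$ be a spike of width $N'=qN(N+1)^m$, and put $z=b+N'v_0$. The $m+1$ intervals $[\lambda,N\lambda]$ with $\lambda=q(N+1)^i$, $0\leq i\leq m$, are disjoint. So one of them contains the absolute value of no root of a nonconstant function $t\mapsto\ell_j(z+tv_0,d)$. For this $\lambda$, the triple $(z,\lambda v_0,d)$ is a solution.

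Thus $R$ has spikes if and only if the constraints are solvable for all $N$. They are a fixed Boolean combination of linear constraints, in a fixed number of variables, with coefficients of $O(\log N)$ bits. A solution is found in polynomial time by linear programming over $\mathbb Q$, and by the algorithm of Lenstra (1983) over $\mathbb Z$.

For decidability, try each set $G$ of indices $j$ that are to satisfy the third alternative of (b$_N$) for all $N$, the other indices satisfying one of the first two. Over $\mathbb Q$, rational and real solvability coincide for integer $N$, so the question is a sentence about the real field and is decidable (Tarski 1951). Over $\mathbb Z$, the vectors $(|\alpha_j|,|\beta_j|)_{j\in G}$ allowed by the constraints not involving $N$ form a computable finite union of sets $\{c+\sum n_ip_i\mid n_i\in\mathbb N\}$ with $c,p_i\geq0$ (Ginsburg and Spanier 1966). We may let the $n_i$ range over $\{0\}\cup[1,\infty)$, since rounding them down at most halves each coordinate. Tarski's theorem then applies again.
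\end{proof}

\subsection{Aggregates without Spikes}

\begin{theorem}\label{thm:alg}
Let $R$ be a linear aggregate, with numbers written in binary. If $R$ does not have spikes, then $\ult(R)(\tilde S,d)=\fa$ is decidable in polynomial time. If $R$ does not have holes, then so is $\ult(R)(\tilde S,d)=\tr$.
\end{theorem}

The second claim is the first applied to the negation of $R$. So suppose that $R$ has no spike of width $N$, and fix the constants
\[ M=(N+1)^{m+1}+m,\qquad \Lambda=2(16M)^m+2. \]
Let $b$ be the total weight of $S_1$, and let $w_1,\dots,w_n$ be the weights of the elements of $S_2\setminus S_1$, which we call \emph{items}. For a set $X$ of items put $z(X)=b+\sum_{i\in X}w_i$. Call $X$ a \emph{solution} if $(z(X),d)\in T$. We must decide whether a solution exists.

Let $f_j$ be a positive integer multiple of $\ell_j(\cdot,d)$, with linear part $g_j$. We choose the multiple so that $f_j(b)$ and all $g_j(w_i)$ are integers divisible by $\Lambda+1$. This keeps the numbers of polynomial length.

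A \emph{scale} is a tuple $\sigma=(\sigma_1,\dots,\sigma_m)$ of powers of two, each at least $1$. Given a scale, item $i$ is \emph{$j$-large} if $|g_j(w_i)|>\Lambda\sigma_j$. Two items are in the same \emph{class} if their weights are congruent modulo $q$ and, for each $j$, one of the following holds:
\begin{itemize}
\item both are $j$-large, and $g_j$ has the same sign on their weights;
\item neither is $j$-large, and $\lfloor 8M^2g_j(w_i)/\sigma_j\rfloor$ is the same for both.
\end{itemize}
The number of classes is bounded by a constant. A class is \emph{large} if its items are $j$-large for some $j$. The proof rests on the following exchange lemma.

\begin{lemma}\label{lem:exchange}
Put $s_j(X)=\max(1,|f_j(z(X))|)$. Let $X$ be a solution that maximizes $\prod_j s_j(X)$, and let $\sigma$ be the scale with $\sigma_j\leq s_j(X)<2\sigma_j$. Then, in every large class, $X$ contains fewer than $M$ items or omits fewer than $M$ items.
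\end{lemma}
\begin{proof}
Suppose that a large class has $M$ items in $X$ and $M$ items outside $X$. Let $v$ be the weight of one of its items, and write $z=z(X)$. For an integer $t$ with $0<|t|\leq M$, obtain $X_t$ from $X$ by adding $t$ items of the class if $t>0$, and by removing $|t|$ of them if $t<0$. Then $z(X_t)\equiv z+tv\pmod q$. We compare the signs of $f_j$ at these two points.

\emph{Case 1: the class is $j$-large.} As $|f_j(z)|<2\sigma_j$, both signs are that of $tg_j(v)$, and
\[ s_j(X_t)>(\Lambda-2)\sigma_j>(16M)^m s_j(X). \]

\emph{Case 2: the class is not $j$-large and $f_j(z)=0$.} Here $\sigma_j=1$. By divisibility, $g_j$ vanishes on the class. So $f_j$ vanishes at both points, and $s_j(X_t)=s_j(X)$.

\emph{Case 3: the class is not $j$-large and $f_j(z)\neq0$.} Here $|f_j(z)|\geq\sigma_j$. Call $t$ \emph{bad for $j$} if $|f_j(z+tv)|<\sigma_j/(4M)$. A bad $t$ forces $|g_j(v)|>\sigma_j/(2M)$, while two bad values force the opposite inequality. So at most one $t$ is bad for $j$. By the definition of a class,
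\[ |f_j(z(X_t))-f_j(z+tv)|<|t|\,\sigma_j/(8M^2)\leq\sigma_j/(8M). \]
Hence, if $t$ is not bad for $j$, the two signs agree and $s_j(X_t)>\sigma_j/(8M)>s_j(X)/(16M)$.

Call $t$ \emph{good} if it is bad for no $j$. All but at most $m$ values of $t$ are good. For good $t$, the points $z(X_t)$ and $z+tv$ have the same type. Moreover $\prod_js_j(X_t)>\prod_js_j(X)$, because Case 1 occurs at least once. It remains to find a good $t$ with $(z+tv,d)\in T$, for then $X_t$ contradicts the choice of $X$.

Some $t\in[-M,-M+m]$ is good. Since $z(X_t)\in W$, we have $z+tv\in W$ for this $t$. Adding copies of $v$ shows that $z-t'v\in W$ for all integers $0\leq t'\leq(N+1)^{m+1}$.

Now let $\lambda=(N+1)^i$ with $0\leq i\leq m$. We have $(z,d)\in T$, but $(z-N\lambda v,\lambda v,d)$ is not a spike of width $N$. So $(z+tv,d)\in T$ for some integer $t$ with $\lambda\leq|t|\leq N\lambda$. These $m+1$ values of $t$ are distinct and satisfy $0<|t|\leq M$, so one of them is good.
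\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Each $s_j(X)$ has polynomial length, so we can try all relevant scales $\sigma$. For each scale we try all subsets of the large classes that satisfy the conclusion of Lemma~\ref{lem:exchange}. There are polynomially many.

The \emph{signature} of a set $Y$ of the remaining items consists of the residue of $\sum_{i\in Y}w_i$ modulo $q$ and the $m$ integers
\[ \sum_{i\in Y}\bigl\lfloor (n+1)g_j(w_i)/\sigma_j\bigr\rfloor. \]
These integers have absolute value at most $n(n+1)\Lambda$. Dynamic programming over the items therefore finds, in polynomial time, one representative of every signature that occurs. We combine each choice in the large classes with each representative, and test whether the result is a solution.

If a solution exists, take $X$ and $\sigma$ as in Lemma~\ref{lem:exchange}. One tested set $X'$ agrees with $X$ on the large classes and has the same signature on the other items. Then $z(X')\equiv z(X)\pmod q$ and $|f_j(z(X'))-f_j(z(X))|<\sigma_j$ for all $j$. If $f_j(z(X))\neq0$, this preserves the sign. If $f_j(z(X))=0$, then $\sigma_j=1$ and the two integers are equal. So $z(X')$ has the type of $z(X)$, and $X'$ is a solution.
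\end{proof}

\section{Aggregate Programs}

\subsection{Semantics and Decision Problems}

A \emph{program} $P$ is a finite set of rules $p(\bar x)\gets\varphi$. The body $\varphi$ is a first-order formula that may contain aggregate atoms $R(\{\bar x\mid\psi\},d)$. We call $P$ \emph{flat} if each body is a conjunction of literals and aggregate atoms whose conditions $\psi$ contain no aggregates.

The input is a finite structure that interprets all symbols other than the predicates defined by $P$. Let $\At$ be the set of ground defined atoms, and let $T_P$ be the immediate consequence operator. Given a pair $(X,Y)$, formulas are evaluated in Kleene's strong three-valued logic. A set expression then denotes a three-valued set, to which the chosen three-valued aggregate is applied. Giving each atom the disjunction of the values of its rule bodies defines the approximating operator $\Phi_P$ of $T_P$. The \emph{$\ult$-semantics} use $\Phi_P$ with every $R$ interpreted by $\ult(R)$. The \emph{ultimate semantics} use $U_{T_P}$.

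For a fixed program, $\KK(P)$ and $\WF(P)$ are the problems of deciding whether a given atom is true in the Kripke-Kleene model and in the well-founded model. $\ST(P)$ asks whether a stable model exists. Complexity is measured in the length of the input. For a linear aggregate, the sorts of weights and values are finite subsets of $W$ and $K^l$, written in binary.

\subsection{Arbitrary Aggregates}

Fix finitely many aggregate symbols and their three-valued interpretations on finite structures. Programs may use further sorts, constants and predicates, on which these interpretations do not depend. The problem $\Cert$ asks, given a structure, an aggregate symbol, $\tilde S$, $d$ and one of $\tr,\fa$, whether the aggregate takes that value at $(\tilde S,d)$.

Theorem 7.4 of Pelov et al.\ (2007) says that $\Cert\in\PT$ implies $\KK(P),\WF(P)\in\PT$ and $\ST(P)\in\NP$. Its proof shows that, for any approximating operator, computing the two models and checking a stable model take polynomially many applications of the operator. The exact form of the theorem is as follows.

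\begin{theorem}\label{thm:iff}
\begin{enumerate}
\item $\KK(P)\in\PT$ for all $P$ if and only if $\WF(P)\in\PT$ for all $P$, if and only if $\Cert\in\PT$.
\item $\ST(P)\in\NP$ for all $P$ if and only if $\Cert\in\NP$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:lift}
If $\Cert$ is in $\NP$ (in $\coNP$), then so are the tests $p\in\Phi_P^1(X,Y)$ and $p\notin\Phi_P^2(X,Y)$.
\end{lemma}
\begin{proof}
We show by induction on $\varphi$ that ``$\varphi$ is true'' and ``$\varphi$ is false'' belong to the class. Negation swaps the two statements. The other connectives and the quantifiers give conjunctions and disjunctions of polynomial length.

Consider an aggregate atom whose set expression has the value $\tilde S$. In the case of $\NP$, guess $\tilde S'\leqp\tilde S$ and certify the value of the aggregate on $\tilde S'$. In the case of $\coNP$, guess $\tilde S'\geq_p\tilde S$ and certify that the aggregate does not take the value in question on $\tilde S'$. In both cases the comparison of $\tilde S'$ with $\tilde S$ is in $\NP$ by induction. The procedure is sound by monotonicity, and complete because $\tilde S'=\tilde S$ may be guessed.
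\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Sufficiency in (1) is the theorem just quoted. For (2), $M$ is stable exactly when $\Phi_P^2(M,M)\subseteq M$ and there is a chain $\emptyset=M_0\subset\dots\subset M_e=M$ with $M_{i+1}\subseteq\Phi_P^1(M_i,M)$. By Lemma~\ref{lem:lift} this can be guessed and certified.

For necessity, store $\tilde S$ in input predicates $\mathit{lo},\mathit{hi}$ and $d$ in a constant. Let $\theta$ be the formula
\[ R(\{\bar x\mid \mathit{lo}(\bar x)\lor(\mathit{hi}(\bar x)\land a)\},d) \]
or its negation, according to whether $\tr$ or $\fa$ is asked for. When $a$ is undefined, $\theta$ is true exactly on the yes-instances of $\Cert$. For the program $\{a\gets\lnot a,\ p\gets\theta\}$, the atom $a$ is undefined in every fixpoint of $\Phi_P$. This proves (1). The only possible stable model of $\{a\gets\theta,\ f\gets\lnot f\land\lnot a\}$ is $\{a\}$, and it is stable exactly when $\theta$ is true in $(\emptyset,\{a\})$. This proves (2).
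\end{proof}

\begin{proposition}\label{prop:upper}
Suppose that the two-valued aggregates of $P$ are decidable in polynomial time.
\begin{enumerate}
\item Under the $\ult$-semantics and under the ultimate semantics, $\KK(P)\in\coNP$, $\WF(P)\in\Delta_2^p$ and $\ST(P)\in\Sigma_2^p$.
\item If $P$ is flat and $\ult(R)(\tilde S,d)=\tr$ is in $\PT$ for each of its aggregates, then under the $\ult$-semantics $\WF(P)\in\coNP$ and $\ST(P)\in\NP$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) For both operators $A$, the tests $p\notin A^1(X,Y)$ and $p\in A^2(X,Y)$ are in $\NP$, by Lemma~\ref{lem:lift} or by the definition of $U_O$. This gives the bounds for $\WF$ and $\ST$. By monotonicity, $p$ fails to be true in the Kripke-Kleene model exactly when $p\notin X$ for some pair with $A(X,Y)\leqp(X,Y)$. This condition is in $\NP$.

(2) Now $A^1$ is computable in polynomial time, so stable models can be checked in polynomial time. To certify that $p$ is not true in the well-founded model, guess a saturated pair $(X,Y)$ with $p\notin X$ and a chain as in Lemma~\ref{lem:sat}(2). All conditions are in $\NP$. The certificate is sound by that lemma, and the well-founded model itself supplies one.
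\end{proof}

\section{Complexity of the Most Precise Semantics}

A problem is \emph{$\Delta_2^p$-hard under randomized reductions} if every language in $\Delta_2^p=\PT^{\NP}$ maps to it by a probabilistic polynomial-time many-one reduction that errs with probability at most $2^{-n-1}$ on inputs of length $n$. We can now state the main results.

\begin{theorem}\label{thm:main}
Fix a finite set of linear aggregates. The complexity of the $\ult$-semantics of flat programs over this set is given by the following table.
\[
\begin{array}{l|ccc}
 & \KK & \WF & \ST\\ \hline
\text{no aggregate has spikes or holes} & \PT & \PT & \NP\\
\text{some aggregate has spikes, none has holes} & \coNP & \coNP & \NP\\
\text{some aggregate has holes} & \coNP & \Delta_2^p & \Sigma_2^p
\end{array}
\]
Each entry is an upper bound for every program, and for some fixed program the problem is complete for it, under randomized reductions in the case of $\Delta_2^p$. For arbitrary programs, the first row holds if no aggregate has spikes or holes, and the last row holds otherwise. It is decidable which row applies.
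\end{theorem}

\begin{theorem}\label{thm:ultimate}
Truth of an atom in the ultimate well-founded model of a finite propositional normal program is $\Delta_2^p$-complete under randomized reductions. The same holds for $\WF(P)$ under the ultimate semantics, for a fixed normal program $P$ without aggregates.
\end{theorem}

We prove the lower bounds for an intermediate formalism, which all these programs can simulate.

\subsection{Networks}

A \emph{system} is a conjunction of linear equations in $0/1$ variables. Each equation has at most four variables, natural coefficients of sum at most $5$, and a right-hand side in $\{0,\dots,5\}$.

From a Boolean circuit $C(\bar y,\bar x)$ one computes a system $\psi(\bar y,\bar u)$ such that, for each value of $\bar y$, the solutions $\bar u$ correspond bijectively to the $\bar x$ with $C(\bar y,\bar x)=1$. To do so, express each gate $g=\lnot(a\land a')$ by $a+a'+2g+s=3$ with a fresh variable $s$, and equate the output to $1$. The equation determines $g$ and $s$ from $a$ and $a'$.

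A \emph{network} gives each atom of a finite set one definition. A definition is a disjunction of literals on distinct atoms, a conjunction of two negative literals, a \emph{positive test} $\psi$, or a \emph{negative test} $\lnot\psi$, where $\psi$ is a system whose variables are atoms. Let $O(Z)$ be the set of atoms whose definitions hold in $Z$. The semantics of the network are those of $U_O$.

\begin{lemma}\label{lem:sim}
In each of the following cases there is a fixed program $P$ such that, from a network of the stated kind, one can compute in polynomial time an input on which the operator of $P$ is $U_O$.
\begin{enumerate}
\item $R$ has holes, the tests are negative, and $P$ is flat, under the $\ult$-semantics.
\item $R$ has spikes, the tests are positive, and $P$ is flat, under the $\ult$-semantics.
\item $R$ has spikes, the tests are negative, and $P$ is unrestricted, under the $\ult$-semantics.
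\item The tests are negative, and $P$ is normal and without aggregates, under the ultimate semantics.
\end{enumerate}
\end{lemma}
\begin{proof}
We represent the network atom $x$ by $h(x)$. For each sign pattern of length at most four, $P$ has a rule
\[ h(x)\gets \mathit{rule}(x,y_1,\dots,y_e)\land\pm h(y_1)\land\dots\land\pm h(y_e), \]
with its own input predicate $\mathit{rule}$. These rules express the definitions that are not tests, and on such definitions Kleene's evaluation agrees with $U_O$. A negative test is a disjunction of conjunctions of at most four literals, one for each way to violate an equation. So these rules alone can achieve $T_P=O$, which proves (4).

For (1) and (2), multiply the equations of a system $\psi$ by successive powers of $6$ and add them. No carries occur, so $\psi$ is equivalent to one equation $\sum_ia_iu_i=c$ in distinct atoms $u_i$, with $a_i,c\geq0$. Put $N=1+c+\sum_ia_i$. By Proposition~\ref{prop:spikes}, compute a hole (in case 1) or a spike (in case 2) $(b,v,d)$ of width $N$. Add to $P$ the rule
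\[ h(x)\gets \mathit{test}(x,d)\land R\bigl(\{(w,i)\mid \mathit{base}(x,w,i)\lor\exists y\,(\mathit{wt}(x,w,i,y)\land h(y))\},d\bigr). \]
If the test defines $x$, the input contains
\[ \mathit{test}(x,d),\qquad \mathit{base}(x,b+(N-c)v,0),\qquad \mathit{wt}(x,a_iv,i,u_i)\quad(i\geq1). \]
In a two-valued interpretation the total weight is $b+tv$ with $t=N-c+\sum_ia_iu_i\in[0,2N]$. So the aggregate atom expresses $\lnot\psi$ in case 1 and $\psi$ in case 2. Each $u_i$ controls its own element of the set, so $\ult(R)$ evaluates the test exactly as $U_O$ does. For (3), negate the aggregate atom of case 2.
\end{proof}

\subsection{Lower Bounds}

The next example shows the mechanism behind the well-founded lower bound.

\begin{example}
For the equation $u_1+2u_2+4u_3+8u_4=3$, define each $u_i$ by ``the sum of the other three terms differs from $3$''. The atoms $u_1$ and $u_2$ become true, because no solution omits them. The two remaining definitions then amount to $u_3\gets u_4$ and $u_4\gets u_3$. The Kripke-Kleene model leaves these atoms undefined. The well-founded model makes them false, and so it is the solution of the equation.
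\end{example}

\begin{lemma}\label{lem:unique}
Let $\psi(\bar y,\bar u)$ be a system. Suppose that a network defines each $u_i$ by $\lnot\psi[u_i:=0]$ and an atom $e$ by $\lnot\psi$. Suppose also that $\bar y$ has a two-valued value $\bar\eta$ in its well-founded model $(I,J)$. If $\psi(\bar\eta,\bar u)$ has no solution, then $e$ is true in $(I,J)$. If it has exactly one, then $e$ is false.
\end{lemma}
\begin{proof}
Recall that $(I,J)$ is a fixpoint of $U_O$. If there is no solution, $\lnot\psi$ holds throughout $[I,J]$, so $e\in I$.

Otherwise, let $V$ be the set of the $u_i$ that are $0$ in the unique solution. For $u_i\notin V$, the test $\lnot\psi[u_i:=0]$ holds throughout $[I,J]$, so $u_i\in I$. Hence every $Z\in[I\setminus V,J\setminus V]$ assigns $\bar\eta$ to $\bar y$ and the solution to $\bar u$. Such a $Z$ satisfies $\psi[u_i:=0]$ for every $u_i\in V$, so $O(Z)\cap V=\emptyset$. By Lemma~\ref{lem:unfounded}, all atoms of $V$ are false. Thus $\psi$ holds throughout $[I,J]$, and $e\notin J$.
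\end{proof}

\begin{proposition}\label{prop:delta}
Truth in the well-founded model of a network with only negative tests is $\Delta_2^p$-hard under randomized reductions.
\end{proposition}
\begin{proof}
Let $L\in\Delta_2^p$ and take an input of length $n$. By the Cook--Levin construction we compute circuits $C_t(y_1,\dots,y_{t-1},\bar x)$, $1\leq t\leq m$, with $\bar x\in\{0,1\}^\nu$, that describe the successive oracle queries. Define $\eta_t=1$ if $C_t(\eta_1,\dots,\eta_{t-1},\bar x)$ is satisfiable, and $\eta_t=0$ otherwise. We let the last circuit ignore $\bar x$ and compute the verdict, so the input is in $L$ exactly when $\eta_m=1$.

We use the theorem of Valiant and Vazirani (1986). One can sample in polynomial time a circuit $h$ on $\nu$ inputs such that, for each nonempty $S\subseteq\{0,1\}^\nu$, exactly one element of $S$ satisfies $h$ with probability at least $1/(8\nu)$. Sample a list $H$ of $8\nu(n+m+1)$ independent such circuits. Call $H$ \emph{successful} if, whenever $\eta_t=1$, some $h\in H$ makes $C_t(\eta_1,\dots,\eta_{t-1},\bar x)\land h(\bar x)$ uniquely satisfiable. The $\eta_t$ do not depend on $H$, so the probability of failure is at most $m\exp(-n-m-1)\leq2^{-n-1}$.

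For each $t$ and each $h\in H$, take the system of $C_t\land h$ with fresh variables $\bar u$. Define these variables and an atom $e_{t,h}$ as in Lemma~\ref{lem:unique}. Define $y_t$ by $\bigvee_{h\in H}\lnot e_{t,h}$.

If $H$ is successful, then $y_t$ has the value $\eta_t$ in the well-founded model, by induction on $t$. Indeed, by Lemma~\ref{lem:unique}, all $e_{t,h}$ are true if $\eta_t=0$, and some $e_{t,h}$ is false if $\eta_t=1$. The reduction outputs the network and the atom $y_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ultimate}]
Hardness follows from Proposition~\ref{prop:delta} and Lemma~\ref{lem:sim}(4), whose ground rules form a propositional normal program. Membership is Proposition~\ref{prop:upper}(1) and, in the propositional case, the bound of Denecker et al.\ (2004).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bounds follow from Theorems~\ref{thm:alg} and~\ref{thm:iff} in the first row, from Theorem~\ref{thm:alg} and Proposition~\ref{prop:upper} in the second, and from Proposition~\ref{prop:upper} in the third. Decidability is Proposition~\ref{prop:spikes}.

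Hardness for $\PT$ (under logarithmic space reductions) and for $\NP$ already holds for fixed normal programs without aggregates (Dantsin et al.\ 2001). By Lemma~\ref{lem:sim}, it suffices to prove the other lower bounds for networks. The $\Delta_2^p$ bound is Proposition~\ref{prop:delta}.

For $\coNP$, take the system $\psi(\bar u)$ of a circuit and define each $u_i$ by $\lnot u_i$. Define $e$ by the negative test $\lnot\psi$. Alternatively, define $e'$ by the positive test $\psi$ and $e$ by $\lnot e'$. In every fixpoint of $U_O$ the $u_i$ are undefined. So $e$ is true, in both models, exactly when the circuit is unsatisfiable.

For $\Sigma_2^p$, take the system $\psi(\bar y,\bar u)$ of a circuit $C(\bar y,\bar x)$ and the network
\[ y_j:=\lnot y_j',\quad y_j':=\lnot y_j,\quad e:=\lnot\psi,\quad u_i:=e,\quad f:=\lnot f\land\lnot e. \]
A fixpoint of $O$ must have the form $M=Y\cup\{e\}\cup\{\text{all }u_i\}$, where $Y$ contains exactly one of $y_j,y_j'$ for each $j$. Let $\bar\eta$ be the value that $Y$ gives to $\bar y$. If $\psi(\bar\eta,\bar u)$ has no solution, then $O(M)=M$, and iterating $U_O^1(\cdot,M)$ derives $Y$, then $e$, then the $u_i$. So $M$ is stable. If it has a solution, then $U_O^1(Y,M)=Y$, so $M$ is not stable. Hence a stable model exists exactly when $\exists\bar y\,\forall\bar x\,\lnot C(\bar y,\bar x)$.
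\end{proof}

The method also covers the two standard numerical aggregates that are not linear.

\begin{corollary}
Let $F$ be the sum, the product or the average of integers. For flat programs under the $\ult$-semantics, $F_=$ has the complexity of the second row of Theorem~\ref{thm:main}, and $F_{\neq}$ that of the third.
\end{corollary}
\begin{proof}
The sum is linear. For the other two we adapt Lemma~\ref{lem:sim}. For the average, use the weights $a_i$, a fixed element of weight $-c$, and $d=0$. For the product, assign a distinct prime to each equation of the system. Use the coefficients of each variable as the exponents of its weight, and the right-hand sides as the exponents of $d$.

For the upper bounds it remains to check the hypothesis of Proposition~\ref{prop:upper}(2). The value of $\ult(F_=)$ is $\tr$ exactly when $F(S_1)=d$ and the elements of $S_2\setminus S_1$ cannot change this. For the average, they must all have weight $d$. For the product, they must all have weight $1$, unless $d=0$.
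\end{proof}

\subsection{On Randomization}

The error bound leaves one random string that works for all inputs of a given length. So if one of our $\Delta_2^p$-hard problems were in $\coNP$, then $\NP\subseteq\coNP/\mathrm{poly}$, and the polynomial hierarchy would collapse (Yap 1983). This is the separation from the Kripke-Kleene semantics announced in the introduction.

The reduction becomes deterministic if some language in $\mathsf{DTIME}(2^{O(n)})$ requires circuits with SAT gates of size $2^{\Omega(n)}$. Under this hypothesis, Klivans and van Melkebeek (2002) construct a generator with logarithmic seed length that fools such circuits of any prescribed polynomial size. Success of $H$ can be checked with an $\NP$ oracle and is preserved when $H$ is enlarged. We may therefore take the union of the lists produced from all seeds.

One would like to avoid any hypothesis. Our construction for the ultimate semantics also works when the set $S$ of satisfying assignments is available only through membership questions. The following result, proved in the Appendix, shows that no deterministic construction of this kind exists, even for a single $\NP$ question.

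\begin{proposition}\label{prop:blackbox}
Let $r=r(n)$ be a polynomial and let $n$ be large. Let $\At$ have at most $r$ atoms, and let $p\in\At$. For $S\subseteq\{0,1\}^n$, let $O_S$ be an operator on the subsets of $\At$. Suppose that, for each $Z$, the map $S\mapsto O_S(Z)$ is computed by a decision tree that asks at most $r$ membership questions about $S$. Then it is impossible that $p$ is true in the ultimate well-founded model of $O_S$ exactly when $S\neq\emptyset$.
\end{proposition}

\section{Related Work}

Pelov (2004) showed that $\ult$ is intractable for sums and products, and that the resulting semantics rise in the polynomial hierarchy. Son and Pontelli (2007) related the cost of $\ult$-stable models to that of deciding whether an aggregate is certainly true. Vanbesien, Bruynooghe and Denecker (2022) also note that this test alone matters when aggregate atoms are not negated. The $\NP$ bound in Proposition~\ref{prop:upper}(2) is thus known. So is $\Sigma_2^p$-completeness for particular aggregates; see Ferraris (2011) and the survey of Alviano, Faber and Gebser (2023). Alviano et al.\ (2011) give a polynomial well-founded semantics for monotone and antimonotone aggregates.

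Alviano and Faber (2013) show that convexity is the complexity boundary for the different stable semantics of Faber, Pfeifer and Leone. Under the $\ult$-semantics the boundary lies elsewhere, since the first row of Theorem~\ref{thm:main} contains non-convex aggregates.

For the ultimate semantics, Denecker et al.\ (2004) proved the $\Delta_2^p$ upper bound, $\coNP$-hardness for the well-founded model, and $\Sigma_2^p$-completeness for stable models. Strass and Wallner (2015) proved $\coNP$-completeness for the ultimate Kripke-Kleene semantics of abstract dialectical frameworks. Proposition~\ref{prop:upper}(1) carries that upper bound over to aggregates. To our knowledge, no lower bound beyond $\coNP$ was known for truth in the $\ult$ or the ultimate well-founded model.

The closest predecessor of Theorem~\ref{thm:alg} is due to Shakiba, Sinclair-Banks and Zetzsche (2025). They prove a decidable dichotomy, between $\mathsf{AC}^1$ and $\NP$-completeness, for reaching a semilinear target in automata with one counter. Their criterion measures density along arithmetic progressions, and spikes are a notion of the same kind. For a single sum with $W=\mathbb Z$ or $W=\mathbb N$, they treat a more general problem than ours and obtain a better upper bound. Theorem~\ref{thm:alg} handles any fixed number of sums, by a different argument.

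The rounding step of our algorithm is that of the knapsack approximation scheme of Ibarra and Kim (1975). The last step of the Appendix is in the spirit of the oracle of Buhrman and Thierauf (1996), relative to which witnesses cannot be found with parallel $\NP$ queries.

\section{Conclusions and Future Work}

We replaced the sufficient condition of Pelov et al.\ by exact conditions for arbitrary aggregates, and by a complete classification for linear ones. If a linear aggregate has neither spikes nor holes, its most precise approximation is tractable. Otherwise the complexity is one of two further profiles. The hardest profile places the three semantics in three different classes, and its well-founded entry is reached by the ultimate semantics even without aggregates.

Three limitations remain. Deterministic $\Delta_2^p$-hardness is proved only under a derandomization hypothesis, and removing it requires a method that is not black-box. Nonlinear conditions on sums, such as bounds on a variance, are not classified. Finally, the input structures are finite, although the sums range over $\mathbb Z$ or $\mathbb Q$, so recursion that creates new numbers is not covered.

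\appendix
\section{Proof of the Black-box Bound}

We prove Proposition~\ref{prop:blackbox} by contradiction. Write $U_S$ for the ultimate approximating operator of $O_S$. Let $(X,Y)$ be the well-founded model of $U_\emptyset$, so that $p\notin X$. Let $X_0=\emptyset$ and $X_{i+1}=U^1_\emptyset(X_i,Y)$, a chain that reaches $X$ within $r$ steps.

A statement that an atom lies outside $U_S^1(\cdot,\cdot)$, or inside $U_S^2(\cdot,\cdot)$, is witnessed by a single set $Z$, and hence by at most $r$ answers about $S$. So there is a set $Q_0$ of polynomially many strings such that $(X,Y)$ is saturated for $U_S$ whenever $S\cap Q_0=\emptyset$.

The \emph{trace} of $S$ is the sequence $(I_k,J_k)$, $0\leq k\leq r$, where $(I_0,J_0)=(\emptyset,\At)$ and
\begin{align*}
I_{k+1}&=\text{the least }Z\subseteq X\text{ with }X\cap U_S^1(Z,J_k)\subseteq Z,\\
J_{k+1}&=\text{the least }Z\supseteq Y\text{ with }U_S^2(I_k,Z)\subseteq Z.
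\end{align*}
These sets exist by monotonicity. Let $L(S)$ be the set of strings queried in computing $O_\emptyset(I_k\cup X_i)$, for all $k,i\leq r$. It has polynomial size and depends only on the trace.

\medskip\noindent
\emph{Claim 1. If $S\neq\emptyset$ and $S\cap Q_0=\emptyset$, then $S$ meets $L(S)$.}

Otherwise $O_S(I_k\cup X_i)=O_\emptyset(I_k\cup X_i)\supseteq X_{i+1}$ for all $k,i$. Suppose that $(I_k,J_k)$ is stage $k$ of $U_S$, as it is for $k=0$. By Lemma~\ref{lem:sat}(1), stage $k+1$ is $\leqp(X,Y)$. The restrictions to $X$ and $Y$ in the definition of the trace then have no effect, so stage $k+1$ is $(I_{k+1},J_{k+1})$. Stage $r$ is the well-founded model of $U_S$. Hence $p$ is not true in that model, a contradiction.

\medskip\noindent
\emph{Claim 2. For each $S$ there is a set $Q(S)$ of polynomial size such that, if $S'$ agrees with $S$ on $Q(S)$, then the trace $(I'_k,J'_k)$ of $S'$ satisfies $(I'_k,J'_k)\leqp(I_k,J_k)$ for all $k$.}

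For each $k$ and each atom of $X\setminus I_{k+1}$, choose $Z\in[I_{k+1},J_k]$ such that $O_S(Z)$ omits the atom. The set $J_{k+1}$ is the limit of $D_0=Y$, $D_{j+1}=D_j\cup U_S^2(I_k,D_j)$. For each atom of $D_{j+1}\setminus D_j$, choose $Z\in[I_k,D_j]$ such that $O_S(Z)$ contains it. Let $Q(S)$ consist of the strings queried for all these $Z$.

Suppose that $(I_k',J_k')\leqp(I_k,J_k)$. The witnesses of the first kind give $X\cap U^1_{S'}(I_{k+1},J'_k)\subseteq I_{k+1}$, so $I'_{k+1}\subseteq I_{k+1}$. Those of the second kind give $D_j\subseteq J'_{k+1}$ by induction on $j$, so $J_{k+1}\subseteq J'_{k+1}$. This proves the claim.

\medskip
For nonempty $S$, enlarge $Q(S)$ to contain an element of $S$. Let $B$ be a polynomial bound on $|Q(S)\cup L(S)|$. Put $\omega(S)=\sum_k|J_k\setminus I_k|\leq r(r+1)$. For a set $F$ of strings, let $\mu(F)$ be the maximum of $\omega(S)$ over all nonempty $S$ disjoint from $F$.

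Start with $F=Q_0$. As long as adding at most $B(B+1)$ strings to $F$ can lower $\mu(F)$, do so. This happens at most $r(r+1)$ times. All sets involved have polynomial size, so for large $n$ they do not exhaust $\{0,1\}^n$. For the final $F$ we can therefore choose nonempty sets $S_1,\dots,S_{B+2}$ with $\omega(S_j)=\mu(F)$, where $S_j$ is disjoint from $F$ and from $Q(S_i)\cup L(S_i)$ for all $i<j$.

The sets $S_i'=S_i\cap Q(S_i)$ are nonempty and pairwise disjoint. Put $j=B+2$. Since $|Q(S_j)|\leq B$, some $S_i'$ with $i<j$ misses $Q(S_j)$. The set $S=S_i'\cup S_j'$ then agrees with $S_i$ on $Q(S_i)$ and with $S_j$ on $Q(S_j)$. By Claim 2, its trace is $\leqp$ both their traces. As $\omega(S)\leq\mu(F)$, all three traces are equal. Hence $L(S_j)=L(S_i)$. But $S_j$ is disjoint from $L(S_i)$, which contradicts Claim 1. \hfill$\square$

\end{document}
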